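# Exact bounds for strong normalization of classical natural deduction with disjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical natural deduction with →, ∧ and ∨ is known to be strongly normalizing under logical, permutative and classical reductions. We determine how long its reductions can be. Assign to each formula a level, in which conjunction costs nothing, the antecedent of an implication costs one, and disjunction costs two. If a deduction has size n and its cut formulas have level at most r ≥ 1, every reduction has length at most a tower of r exponentials topped by 8n. This height is optimal for every individual cut formula. We also determine the exact height for intuitionistic natural deduction, where it does not depend on the nesting of disjunctions.

## 1. Introduction

### The calculus

We use the system of de Groote [5], in the notation of David and Nour [3]. Formulas are built from atoms, including ⊥, by →, ∧ and ∨. Terms and eliminators are

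$$M::=x\mid \lambda x.M\mid\langle M,M\rangle\mid\omega_iM\mid\mu a.M\mid(a\,M)\mid M\varepsilon,\qquad \varepsilon::=M\mid\pi_i\mid[x_1.M,x_2.M].$$

All terms are typed in Church style by the usual rules. In particular, for a classical variable $a:\neg A$, we have $(a\,M):\bot$ if $M:A$, and $\mu a.M:A$ if $M:\bot$. Bound variables are always chosen fresh, and $\mu\_.M$ denotes a vacuous abstraction. The reduction ▷ is the compatible closure of

$$
\begin{aligned}
&(\lambda x.P)N\rhd P[x:=N],\qquad \langle P_1,P_2\rangle\pi_i\rhd P_i,\qquad (\omega_iP)[x_1.N_1,x_2.N_2]\rhd N_i[x_i:=P],\\
&P[x_1.N_1,x_2.N_2]\,\varepsilon\rhd P[x_1.N_1\varepsilon,\;x_2.N_2\varepsilon],\\
&(\mu a.P)\varepsilon\rhd\mu b.P[a:=b\varepsilon].
\end{aligned}
$$

The three lines are the logical, permutative and classical rules. The operation $[a:=b\varepsilon]$ recursively replaces each $(a\,N)$ by $(b\,(N\varepsilon))$.

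A term is *neutral* if it has the form $x$, $PN$ or $P\pi_i$. Thus $M\varepsilon$ is a redex exactly when $M$ is not neutral, and the type of $M$ is then its *cut formula*.

The *size* $|M|$ is the number of inference rules in $M$, including axioms. It does not count the sizes of formulas. Let $L(M)$ be the supremum of the lengths of reductions from $M$. Put $2_0(n)=n$ and $2_{r+1}(n)=2^{2_r(n)}$.

### Previous results

The main theorem of [3] says that $M$ has no infinite reduction. De Groote [5] approached this result by a continuation-passing translation, and his argument was repaired by Nakazawa and Tatsuta [9]. Matthes [8] extended the result to second order. David and Nour [4] gave a new proof by translation and extended it to recursive types. Suresh [15] recently gave a formalized proof of weak normalization for a variant of the system. These results are qualitative.

The best quantitative results I know concern implication alone.

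* For the simply typed λ-calculus, Beckmann [2], improving on Schwichtenberg [13], proved that the worst-case reduction length at size $n$ and type order $r$ is $2_r(\Theta(n))$.
* For the implicational λμ-calculus with the rules ρ and θ below, Battyányi and Nour [1] proved a tower bound whose height grows with the number of arrows in the types of redexes.

One can try to obtain bounds for the full calculus by combining translations with Beckmann's theorem. However, the translations of [4] raise type orders, even for conjunction, and produce terms whose size depends on the formulas. I know of no previous sharp bound in the presence of disjunction and permutative reductions, classical or intuitionistic.

### New results

Define the *level* of a formula by $\ell(X)=0$ for atoms and

$$\ell(A\to B)=\max(\ell(A)+1,\ell(B)),\quad \ell(A\wedge B)=\max(\ell(A),\ell(B)),\quad \ell(A\vee B)=\max(\ell(A),\ell(B))+2.$$

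**Theorem A.** Let $r\ge0$. If every cut formula of $M$ has level at most $r$, then
$$L(M)\le \big(2_r(4|M|)\big)^2.$$
In particular $L(M)\le 2_r(8|M|)$ when $r\geq1$. The bound remains valid if the following rules are added:

* (ρ) $(b\;\mu a.P)\rhd P[a:=b]$;
* (θ) $\mu a.(a\,P)\rhd P$, if $a$ is not free in $P$;
* (η) $\lambda x.Px\rhd P$, if $x$ is not free in $P$;
* (simplification) $P[x_1.N_1,x_2.N_2]\rhd N_i$, if $x_i$ is not free in $N_i$.

The remaining statements concern the original rules.

**Theorem B.** Let $A$ be any formula with $\ell(A)\ge1$. Among terms of size at most $n$ whose only cut formula is $A$, the maximum of $L$ is $2_{\ell(A)}(\Theta(n))$.

A term is *intuitionistic* if it has no subterm $(a\,P)$, so that μ is just *ex falso*. Define $\operatorname{ord}$ like $\ell$, except that $\operatorname{ord}(A\vee B)=\max(\operatorname{ord}A,\operatorname{ord}B)$. An intuitionistic term has *degree at most $d$* if the types of its subterms have order at most $d$ and the types of its bound λ- and case-variables have order less than $d$.

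**Theorem C.** Let $d\ge1$. Every intuitionistic term $M$ of degree at most $d$ satisfies $L(M)\le2_{d+1}(28|M|)$. Among such terms of size at most $n$, the maximum of $L$ is $2_{d+1}(\Theta(n))$.

So intuitionistic disjunction adds one exponential in total to Beckmann's bound, while each nested classical disjunction adds two.

**Corollary D.** Fix $d\geq1$. Consider terms of size at most $n$ whose subterms have implication-free types, with disjunctions nested at most $d$ deep. The maximum of $L$ is $2_{2d}(\Theta(n))$. For the intuitionistic terms among them it is at most $2_2(28n)$, independently of $d$.

### Method and credit

We construct a natural number that decreases at every step, and then estimate it. No previous normalization theorem for the full calculus is used.

The use of monotone functionals goes back to Gandy [6], and was extended to permutative conversions by van de Pol and Schwichtenberg [11]. Our continuation spaces follow the pattern of Streicher and Reus [14]. Charging for continuations that may be erased is related to the garbage passing of Ikeda and Nakazawa [7]. We also use a colon translation in the style of Plotkin [10], level-by-level normalization as in [12], and the usual iterated Church numerals [2, 12].

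## 2. A decreasing measure

### Auxiliary types

Auxiliary types are $\sigma::=\mathbf 1\mid\sigma\times\sigma\mid{\sim}\sigma$. Each denotes a poset with a least element $*$ and a monotone *norm* with values in ℕ.

* $\mathbf 1$ is $\{*\}$, with $\|*\|=0$.
* $\sigma\times\sigma'$ is the product poset **with a new least element $*$ adjoined**. Put $\|*\|=0$ and $\|(u,v)\|=1+\|u\|+\|v\|$. The projections are $p_i(u_1,u_2)=u_i$ and $p_i*=*$.
* ${\sim}\sigma$ is the set of monotone maps from $\sigma$ to ℕ, ordered pointwise. Its least element $*$ is the zero map, and $\|f\|=f(*)$.

Define
$$f@u=f(u)+\|u\|.$$
This operation is monotone in both arguments, and $*@u=\|u\|$. Write $u\prec v$ when $u\le v$ and $\|u\|<\|v\|$.

To a formula $A$ associate a type $K_A$ of continuations and the type $C_A={\sim}K_A$:

$$K_X=\mathbf 1,\qquad K_{A\to B}=C_A\times K_B,\qquad K_{A\wedge B}=K_A\times K_B,\qquad K_{A\vee B}={\sim}C_A\times{\sim}C_B.$$

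Extend levels by $\ell(\mathbf 1)=-1$, $\ell(\sigma\times\sigma')=\max(\ell(\sigma),\ell(\sigma'))$ and $\ell({\sim}\sigma)=\ell(\sigma)+1$. Induction on $A$ gives
$$\ell(C_A)=\ell(A).\tag{1}$$

### The interpretation

An environment ν maps each $x:A$ into $C_A$ and each $a:\neg A$ into $K_A$. For $M:A$, define $[\![M]\!]_\nu\in C_A$ as follows. Subscripts show only changes to ν.

$$
\begin{aligned}
[\![x]\!](k)&=\nu(x)@k,\\
[\![\lambda x.P]\!](k)&=[\![P]\!]_{x\mapsto p_1k}(p_2k)+\|k\|+1,\\
[\![\langle P_1,P_2\rangle]\!](k)&=[\![P_1]\!](p_1k)+[\![P_2]\!](p_2k)+\|k\|,\\
[\![\omega_iP]\!](k)&=(p_ik)@[\![P]\!]+\|k\|,\\
[\![\mu a.P]\!](k)&=[\![P]\!]_{a\mapsto k}(*)+\|k\|+1,\\
[\![(a\,P)]\!](*)&=[\![P]\!](\nu(a)),\\
[\![P\varepsilon]\!](k)&=[\![P]\!](\varepsilon\cdot k).
\end{aligned}
$$

Here $N\cdot k=([\![N]\!],k)$, $\pi_1\cdot k=(k,*)$, $\pi_2\cdot k=(*,k)$, and

$$[x_1.N_1,x_2.N_2]\cdot k=(g_1,g_2),\qquad g_i(u)=[\![N_i]\!]_{x_i\mapsto u}(k)+\|k\|.$$

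By induction, all these quantities are monotone in ν and $k$, so the definition is legitimate.

**Lemma 1.**

(a) $\|\varepsilon\cdot k\|>\|k\|$, and $k\prec k'$ implies $\varepsilon\cdot k\prec\varepsilon\cdot k'$.

(b) $[\![M]\!](k)\ge\|k\|$, and $k\prec k'$ implies $[\![M]\!](k)<[\![M]\!](k')$.

*Proof.* In each case, $\|\varepsilon\cdot k\|$ is $1+\|k\|$ plus a nonnegative monotone function of $k$. This gives (a).

For (b), use induction on $M$. The case $P\varepsilon$ follows from (a). The case $(a\,P)$ is trivial because $K_\bot=\{*\}$. Every other clause is $\|k\|$ plus a nonnegative monotone function of $k$. ∎

**Lemma 2.**

(a) $[\![M[x:=N]]\!]\le[\![M]\!]_{x\mapsto[\![N]\!]}$.

(b) If $a$ is not free in ε and $b$ is fresh, then $[\![M[a:=b\varepsilon]]\!]_{b\mapsto k}=[\![M]\!]_{a\mapsto\varepsilon\cdot k}$.

*Proof.* Both are inductions on $M$. In (a), the case $M=x$ is the inequality $[\![N]\!](k)\le[\![N]\!]@k$. The other cases hold because every clause is monotone in the interpretations of the immediate subterms.

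In (b), the only nontrivial case is $M=(a\,P)$. The two sides, evaluated at $*$, are $[\![P[a:=b\varepsilon]]\!]_{b\mapsto k}(\varepsilon\cdot k)$ and $[\![P]\!]_{a\mapsto\varepsilon\cdot k}(\varepsilon\cdot k)$. They agree by the induction hypothesis. ∎

**Proposition 3.** If $M\rhd M'$, possibly by one of the additional rules of Theorem A, then $[\![M]\!]_\nu(k)>[\![M']\!]_\nu(k)$ for all ν and $k$.

*Proof.* We first treat contractions at the root.

*Logical rules.* We have
$$
\begin{aligned}
[\![(\lambda x.P)N]\!](k)&>[\![P]\!]_{x\mapsto[\![N]\!]}(k),\\
[\![\langle P_1,P_2\rangle\pi_i]\!](k)&\ge[\![P_i]\!](k)+\|\pi_i\cdot k\|>[\![P_i]\!](k),\\
[\![(\omega_iP)[x_1.N_1,x_2.N_2]]\!](k)&\ge g_i([\![P]\!])+\|(g_1,g_2)\|>[\![N_i]\!]_{x_i\mapsto[\![P]\!]}(k).
\end{aligned}
$$
Apply Lemma 2(a) in the first and third lines.

*Permutative rule.* The redex and its contractum have values $[\![P]\!](g_1,g_2)$ and $[\![P]\!](g'_1,g'_2)$, where
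$$g_i(u)=[\![N_i]\!]_{x_i\mapsto u}(\varepsilon\cdot k)+\|\varepsilon\cdot k\|,\qquad g_i'(u)=[\![N_i]\!]_{x_i\mapsto u}(\varepsilon\cdot k)+\|k\|.$$
Lemma 1(a) gives $(g'_1,g'_2)\prec(g_1,g_2)$, and Lemma 1(b) concludes.

*Classical rule.* Put $m=[\![P]\!]_{a\mapsto\varepsilon\cdot k}(*)$. By Lemma 2(b), the two values are $m+\|\varepsilon\cdot k\|+1$ and $m+\|k\|+1$. Apply Lemma 1(a).

*Additional rules.* The rules ρ and θ decrease the value by $\|\nu(b)\|+1$ and $\|k\|+1$, respectively. For η, monotonicity and $k\le(p_1k,p_2k)$ give
$$[\![\lambda x.Px]\!](k)>[\![P]\!](p_1k,p_2k)\ge[\![P]\!](k).$$
For simplification, Lemma 1(b) gives $[\![P]\!](g_1,g_2)\ge\|(g_1,g_2)\|>g_i(*)\ge[\![N_i]\!](k)$.

It remains to pass through contexts. Strict decrease passes directly through λ, pairing, μ, $(a\,\cdot)$ and the major premise of an elimination. If the assertion holds for $N\rhd N'$, then $[\![N']\!]\prec[\![N]\!]$. This handles $\omega_iN$, by the definition of @. Finally, a step $\varepsilon\rhd\varepsilon'$ inside an argument or a branch gives $\varepsilon'\cdot k\prec\varepsilon\cdot k$, and Lemma 1(b) applies. ∎

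Let $\nu_*$ map every variable to $*$. We have proved strong normalization in the form
$$L(M)\le[\![M]\!]_{\nu_*}(*).\tag{2}$$

## 3. Estimating the measure

### A calculus of numerical expressions

Consider terms $t$ of auxiliary types and numerical expressions $e$:

$$t::=u\mid *\mid(t,t)\mid p_it\mid\lambda u.e,\qquad e::=1\mid e+e\mid e\cdot e\mid t@t.$$

We call both *phrases*. They have the evident typing and take values in the posets of Section 2 or in ℕ. Multiplication will be needed only in Section 5.

A type is *flat* if its level is $-1$, that is, if it contains no $\sim$. We impose the following restriction, which is preserved by substitution.

> In every pair of flat type, at least one component is the constant $*$.

The size $s(\varphi)$ of a phrase counts only its leaves: the occurrences of variables, $*$ and $1$. A *path* is a variable or $*$ under zero or more projections. Every path has size 1.

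The redexes and their contractions are
$$(\lambda u.e)@t\ \rightsquigarrow\ e[u:=t]+*@t,\qquad p_i(t_1,t_2)\ \rightsquigarrow\ t_i.$$
Both contractions preserve values. The *level* of a redex is the level of the type of its abstraction or pair.

**Lemma 4.** Suppose that all redexes of $e$ have level at most $r$, where $r\ge0$. Put $S=2_r(s(e))$. The value of $e$ in $\nu_*$ is at most $(S+1)^S$. If $e$ contains no multiplication, it is at most $S^2$.

*Proof.* **Step 1: lowering the level.** Suppose $r\ge1$. Transform each subphrase φ of $e$ into $\varphi'$ recursively: first transform its immediate subphrases, then contract the root if it is a redex of level $r$.

All redexes of $\varphi'$ have level below $r$. To see this, note that a term can turn into an abstraction or a pair only by the contraction of a projection of level $r$, so its type has level at most $r$. Hence any redex appearing at the root has level at most $r$. Contracting a root β-redex of level $r$ substitutes for a variable of level $r-1$, which creates only redexes of that level.

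We also have $s(\varphi')+1\le2^{s(\varphi)}$. This is immediate for leaves and unary constructors. At a binary constructor, let the transformed subphrases have sizes $a,b\ge1$. The result has size at most $a+b$, or at most $ab+b+1$ after a contraction. Both numbers are less than $(a+1)(b+1)$.

After $r$ rounds, we have an expression of size at most $S$ whose redexes have level at most 0.

**Step 2: removing projections.** Contract all remaining projection redexes. Each contraction decreases the size and creates only redexes of level at most 0. Now every term is a path, a pair or an abstraction, and every β-redex binds a flat variable.

**Step 3: evaluation.** Let φ be a phrase of this kind, of size $s$. Consider an environment in which all non-flat variables have value $*$ and all flat variables have norm at most $b$. Let $V(\varphi)$ be the value of φ if it is an expression, and the norm of its value if it is a term.

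A path has norm at most $b$. A path of function type has value $*$, because its head is $*$ or a non-flat variable. By induction, the restriction on pairs gives
$$V(t)\le b+s(t)\quad\text{for every flat term }t.\tag{3}$$

Suppose first that there is no multiplication. We prove $V(\varphi)\le s(b+s)$ by induction on φ, for all $b$ and all such environments. At a binary constructor, let $s_1,s_2$ be the sizes of the two subphrases.

* Paths and $1$ are immediate.
* For $\lambda u.e$, apply the induction hypothesis to $e$ with $u\mapsto*$.
* For a sum or a pair, $V\le1+s_1(b+s_1)+s_2(b+s_2)\le s(b+s)$.
* If $t_1$ is a path, then $V(t_1@t_2)=V(t_2)$.
* For $(\lambda u.e)@t$, inequality (3) lets us apply the induction hypothesis to $e$ with $b+s_2$ in place of $b$. Thus $V\le s_1(b+s)+b+s_2\le s(b+s)$.

With multiplication, the same induction proves $V(\varphi)\le B^s$, where $B=b+s+1$. At a binary constructor we have $B\ge3$. Hence $B^{s_1}B^{s_2}$ and $1+B^{s_1}+B^{s_2}$ are both at most $B^s$, which covers products, sums and pairs. A redex has value at most $B^{s_1}+b+s_2\le B^s$. The other cases are unchanged.

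Taking $b=0$ proves the lemma. ∎

### Proof of Theorem A

We bound the measure by an expression of linear size whose redexes come only from the cuts of $M$.

Regard $x:A$ and $a:\neg A$ as auxiliary variables of types $C_A$ and $K_A$. For $M:A$ and a path or pair $t$ of type $K_A$, we define an expression $M{:}t$. Write $\overline M=\lambda k.(M{:}k)$.

For neutral terms and any such $t$, put
$$x{:}t=x@t,\qquad PN{:}t=P{:}(\overline N,t),\qquad P\pi_1{:}t=P{:}(t,*),\qquad P\pi_2{:}t=P{:}(*,t).$$

For non-neutral terms and a **path** $t$, put
$$
\begin{aligned}
(\lambda x.P){:}t&=(P{:}p_2t)[x:=p_1t]+*@t+1,\\
\langle P_1,P_2\rangle{:}t&=(P_1{:}p_1t)+(P_2{:}p_2t)+*@t,\\
(\omega_iP){:}t&=(p_it)@\overline P+*@t,\\
(\mu a.P){:}t&=(P{:}*)[a:=t]+*@t+1,\\
(a\,P){:}t&=P{:}a,\\
P[x_1.N_1,x_2.N_2]{:}t&=P{:}\big(\lambda x_1.((N_1{:}t)+*@t),\ \lambda x_2.((N_2{:}t)+*@t)\big).
\end{aligned}
$$

For a non-neutral term $M$ and a **pair** $t$, put
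$$M{:}t=\overline M@t.\tag{4}$$

The restriction on flat pairs holds, since $K_{A\to B}$ and $K_{A\vee B}$ are not flat. The translation has three properties.

*Value.* In every environment, the value of $M{:}t$ is at least $[\![M]\!]$ applied to the value of $t$. Indeed, the clauses reproduce those of Section 2, except that (4) adds $\|t\|$. The claim follows by induction and monotonicity.

*Size.* We have $s(M{:}t)\le4|M|$ if $t$ is a path, and $s(M{:}t)\le4|M|+s(t)$ in general. This follows by induction. Each immediate subterm is translated once, only paths are duplicated, and substituting a path for a variable preserves size. Each path clause adds at most four leaves. The neutral clauses add at most $s(t)+1$, and (4) adds $s(t)$ to the bound for a path.

*Redexes.* Substituting paths for variables creates no redexes, so all redexes come from (4). When we compute $M{:}*$, a subterm is translated against a pair only if it is the major premise of an elimination. If this subterm is non-neutral, its type $A$ is a cut formula of $M$. By (1), the resulting redex has level $\ell(A)$.

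So $M{:}*$ has no multiplication, has size at most $4|M|$, and has only redexes of level at most $r$. Inequality (2) and Lemma 4 give $L(M)\le(2_r(4|M|))^2$. Finally, $(2_r(m))^2\le2_r(2m)$ for $r,m\ge1$. ∎

**Remark.** The quadratic bound for $r=0$ is also sharp up to a constant. Apply $m$ projections to $\mu a_1.(a_1\,\mu a_2.(a_2\cdots\mu a_m.(a_m\,x)))$, where the type of $x$ is an iterated conjunction of atoms. The resulting term has size $3m+1$ and a reduction of length $m^2$.

## 4. Optimality for every cut formula

The upper bound in Theorem B follows from Theorem A. For the lower bound, we first obtain tower growth using unary functionals only. We then represent these functionals inside an arbitrary formula of the required level.

### Unary functionals

Consider the simply typed λ-calculus with one base type ι and constants $1$ and $+$. Interpret it in the hereditarily monotone functionals over ℕ, ordered pointwise. Put
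$$\tau_0=\kappa_0=\iota,\qquad\tau_{i+1}=\tau_i\to\iota,\qquad\kappa_{i+1}=\kappa_i\to\kappa_i.$$

**Lemma 5.** For each $r\ge1$ there are a closed term $\mathsf{in}:\tau_{r-1}$ and terms $\mathsf{step}(u):\tau_{r-1}$ and $\mathsf{out}(u):\iota$, with no free variable other than $u:\tau_{r-1}$, whose values satisfy
$$\mathsf{out}(\mathsf{step}^m(\mathsf{in}))\ge2_r(m)\quad\text{for all }m.$$

*Proof.* Write $\sigma\lhd\sigma'$ if there are closed terms $\mathsf{enc}:\sigma\to\sigma'$ and $\mathsf{dec}:\sigma'\to\sigma$ such that $\mathsf{dec}(\mathsf{enc}\,f)\ge f$ for all $f$. By monotonicity, this relation is transitive. Moreover, $\sigma_1\lhd\sigma_1'$ and $\sigma_2\lhd\sigma_2'$ imply $(\sigma_1\to\sigma_2)\lhd(\sigma_1'\to\sigma_2')$, using
$$f\mapsto\mathsf{enc}_2\circ f\circ\mathsf{dec}_1,\qquad g\mapsto\mathsf{dec}_2\circ g\circ\mathsf{enc}_1.$$

Constant functions and evaluation at $1$ give $\tau_0\lhd\tau_1$. Hence $\tau_i\lhd\tau_{i+1}$ for all $i$. We also have $(\tau_i\to\tau_i\to\iota)\lhd\tau_{i+1}$, using
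$$\mathsf{enc}\,f=\lambda u.fuu,\qquad\mathsf{dec}\,g=\lambda uv.g(u+v),$$
where addition is pointwise.

It follows that $\kappa_i\lhd\tau_i$ for all $i$. The cases $i=0,1$ are equalities, and for $i\ge1$,
$$\kappa_{i+1}\lhd(\tau_i\to\tau_i)=(\tau_i\to\tau_{i-1}\to\iota)\lhd(\tau_i\to\tau_i\to\iota)\lhd\tau_{i+1}.$$

Define $T_i:\kappa_i$ by $T_0=1$, $T_1=\lambda u.u+u$, and $T_i=\lambda fu.f(fu)$ for $i\ge2$. For $i\ge2$ we have
$$T_i^m(f)\,u=_\beta f^{2^m}(u).\tag{5}$$
By induction on $r$, the value of $T_r^m(T_{r-1})\,T_{r-2}\cdots T_0$ is therefore $2_r(m)$. Using the witnesses for $\kappa_{r-1}\lhd\tau_{r-1}$, take
$$\mathsf{in}=\mathsf{enc}\,T_{r-1},\qquad\mathsf{step}(u)=\mathsf{enc}(T_r(\mathsf{dec}\,u)),\qquad\mathsf{out}(u)=\mathsf{dec}\,u\,T_{r-2}\cdots T_0.$$
Induction on $m$ gives $\mathsf{dec}(\mathsf{step}^m(\mathsf{in}))\ge T_r^m(T_{r-1})$, which proves the claim. ∎

We take these three terms in η-long β-normal form. All their variables then have types $\tau_i$ with $i<r$. Writing the index of the type as a superscript, they belong to the grammar
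$$e::=1\mid e+e\mid u^0\mid u^i\,t^{i-1},\qquad t^0::=e,\qquad t^i::=\lambda u^{i-1}.e\qquad(i\ge1).\tag{6}$$

### Representing unary functionals inside a formula

Fix $A$ with $\ell(A)=r\ge1$. For each formula $C$, fix free variables $w_C:C$ and $q_C:\neg C$, the latter classical. Fix one more variable $z:\bot$. We call all these variables *parameters*. In this section, *closed* means having no free variables other than parameters.

Every formula $B$ has a *core* $B^\circ$, obtained by passing, for as long as possible, to a conjunct or an implication's conclusion of the same level. Fix one such choice. The core is one of the following:

* an atom, when $\ell(B)=0$;
* an implication $B'\to C$ with $\ell(B')=\ell(B)-1$;
* a disjunction with a disjunct $B'$ of level $\ell(B)-2$.

In the last case we write $B^\circ=B'\vee C$. The other side is symmetric.

Following the path from $B$ to its core gives a context $W_B[\ ]$, made of vacuous λ-abstractions and pairs with parameters. It also gives a sequence $E_B$ of parameter arguments and projections. For $N:B^\circ$,
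$$W_B[N]:B,\qquad W_B[N]\,E_B\rhd^*N.$$

We now define *sorts* $r,r-1,\dots,0$. Each is a λ-sort or a μ-sort. A λ-sort $i$ comes with a formula $B_i$ of level $i$, and its variables are ordinary variables of type $B_i$. Sort $r$ is a λ-sort with $B_r=A$. From a λ-sort $i\ge1$, proceed as follows.

* If $B_i^\circ=B'\to C$, then $i-1$ is a λ-sort with $B_{i-1}=B'$.
* If $B_i^\circ=B'\vee C$, then $i-1$ is a μ-sort, whose variables are classical variables of type $\neg B_i^\circ$. Sort $i-2$ is a λ-sort with $B_{i-2}=B'$.

The extra μ-sort is the reason that a classical disjunction costs two levels.

A *block* of sort 0 is a term $c:\bot$. A block of sort $i\ge1$ is a binding $\zeta.c$, where $c:\bot$ and ζ is a variable of sort $i-1$.

The table defines the *code* $\widehat\alpha$ of a block α of sort $i$. It also defines the *call* $\xi\langle\beta\rangle:\bot$ of a variable ξ of sort $i$ on a block β of sort $i-1$. At sort 0 there is no β. The subscripts of $W$, $E$ and $q$ are determined by the types.

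| Sort | Block α | Code $\widehat\alpha$ | Call |
|---|---|---|---|
| 0 | $c$ | $W[\mu\_.c]$ | $(q\,(\xi E))$ |
| λ-sort, implication core | $y.c$ | $W[\lambda y.\mu\_.c]$ | $(q\,(\xi E\,\widehat\beta))$ |
| λ-sort, disjunction core | $a.c$ | $W[\mu a.c]$ | $\xi E\,\widehat\beta$ |
| μ-sort | $y.c$ | $[y.c,\ y'.w_\bot]$ | $(\xi\ \omega_1\widehat\beta)$ |

Write $\{\xi:=\alpha\}$ for $[\xi:=\widehat\alpha]$ at a λ-sort, and for $[\xi:=q_\bot\widehat\alpha]$ at a μ-sort. With ξ fresh, put
$$\alpha\bullet\beta=\xi\langle\beta\rangle\{\xi:=\alpha\}.$$

Let $\#N$ be the largest number of occurrences of $z$ in a reduct of $N$, including $N$ itself. If $N'$ is a reduct or a subterm of $N$, then $\#N\ge\#N'$. Renaming or identifying free classical variables does not change $\#N$, since it affects no reduction step.

**Lemma 6.** For closed blocks $\zeta.c$ and β of sorts $i$ and $i-1$,
$$\#((\zeta.c)\bullet\beta)\ge\#(c\{\zeta:=\beta\}).$$
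At sort 0, we have $\#(\xi\langle\,\rangle\{\xi:=c\})\ge\#c$.

*Proof.* In the four rows of the table, the substituted call reduces respectively to
$$(q\ \mu\_.c),\qquad(q\ \mu\_.c\{y:=\beta\}),\qquad\mu b.c[a:=b\widehat\beta],\qquad(q_\bot\ c\{y:=\beta\}).$$
Each contains the required term as a subterm, up to renaming $b$ to $q_\bot$ in the third case. ∎

Define when a closed block of sort $i$ *realizes* a functional of type $\tau_i$.

* A block $c$ of sort 0 realizes $m$ if $\#c\ge m$.
* A block $\zeta.c$ realizes $f$ if $\#(c\{\zeta:=\beta\})\ge f(v)$ whenever β realizes $v$.

Identify variables of type $\tau_i$ with variables of sort $i$. Translate grammar (6) into blocks by
$$1^\flat=z,\qquad(e_1+e_2)^\flat=w_{\bot\vee\bot}[y_1.e_1^\flat,\ y_2.e_2^\flat],$$
$$(u^0)^\flat=u\langle\,\rangle,\qquad(u\,t)^\flat=u\langle t^\flat\rangle,\qquad(\lambda u.e)^\flat=u.e^\flat,$$
where $y_1,y_2$ are fresh. These translations contain no redexes.

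**Lemma 7.** Let ν be a valuation of the free variables of $t$. Let Θ substitute, for each such variable $u$, a closed block realizing $\nu(u)$. Then $t^\flat\Theta$ realizes the value of $t$ in ν.

*Proof.* Use induction on (6). The case $1$ is immediate. For a sum, the two branches can be reduced independently, so their counts add. The case $u^0$ is the last assertion of Lemma 6.

For $u\,t$, we have $(u\,t)^\flat\Theta=\Theta(u)\bullet(t^\flat\Theta)$. Apply the induction hypothesis to $t$, then Lemma 6 and the assumption on $\Theta(u)$.

For $\lambda u.e$, let β realize $v$. Since all substituted blocks are closed, $(e^\flat\Theta)\{u:=\beta\}$ is the instance of $e^\flat$ under Θ extended by $u:=\beta$. Apply the induction hypothesis with ν extended by $u\mapsto v$. ∎

### Proof of Theorem B

Let $u$ have sort $r-1$. Define
$$N_0=\mathsf{out}^\flat,\qquad N_{j+1}=(u.N_j)\bullet\mathsf{step}^\flat,\qquad M_m=(u.N_m)\bullet\mathsf{in}^\flat.$$

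We claim that the closed block $u.N_j$ realizes $\mathsf{out}\circ\mathsf{step}^j$. For $j=0$, this is Lemma 7. If β realizes $v$, then $\beta'=\mathsf{step}^\flat\{u:=\beta\}$ realizes $\mathsf{step}(v)$, again by Lemma 7. Lemma 6 and the induction hypothesis give
$$\#(N_{j+1}\{u:=\beta\})=\#((u.N_j)\bullet\beta')\ge\#(N_j\{u:=\beta'\})\ge\mathsf{out}(\mathsf{step}^{j+1}(v)).$$
This proves the claim. By Lemmas 5–7, it follows that $\#M_m\ge2_r(m)$.

A code contains the body of its block exactly once, so $|M_m|=O(m+1)$, with a constant depending on $A$. Each displayed use of $\bullet$ in the definition contributes one redex, whose major premise is a code of sort $r$ and so has type $A$. There are no other redexes.

Finally, let $Z=(u.z)\bullet\mathsf{in}^\flat$. This fixed term of type ⊥ contains one redex, with cut formula $A$. Since ⊥ has no eliminator, substituting $Z$ for $z$ creates no redexes beyond those in the copies of $Z$. So $M_m[z:=Z]$ has size $O(m+1)$, and its only cut formula is $A$.

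This term reduces to one containing at least $2_r(m)$ disjoint copies of $Z$. Contracting the redex in each copy gives $L(M_m[z:=Z])\ge2_r(m)$. ∎

Every subterm in this construction has as its type a subformula of $A$ or of $\bot\vee\bot$.

## 5. Intuitionistic deductions

### The upper bound in Theorem C

For intuitionistic terms, we can interpret disjunction at a lower level, at the price of using multiplication. Redefine
$$K_{A\vee B}=K_A\times K_B,$$
so that $\ell(C_A)=\operatorname{ord}A$. For $f\in C_{A_1\vee A_2}$, put $f^{(i)}(k)=f(\pi_i\cdot k)$. For a case eliminator $\delta=[x_1.N_1,x_2.N_2]$, put
$$H_\delta(f,k)=[\![N_1]\!]_{x_1\mapsto f^{(1)}}(k)+[\![N_2]\!]_{x_2\mapsto f^{(2)}}(k)+\|k\|+3.$$
Replace the two disjunction clauses of Section 2 by
$$[\![\omega_iP]\!](k)=[\![P]\!](p_ik)+\|k\|,\qquad[\![P\delta]\!](k)=\big([\![P]\!](*)+1\big)\cdot H_\delta([\![P]\!],k).$$

All clauses remain monotone, so Lemma 2(a) still holds. Lemma 1(a) holds for arguments and projections. Lemma 1(b) also holds, because each new clause is $\|k\|$ plus a nonnegative monotone function of $k$.

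**Lemma 8.** Every reduction step between intuitionistic terms strictly decreases this interpretation, for all ν and $k$.

*Proof.* The logical rules for → and ∧ are treated as before. For the logical rule for ∨, we have $[\![\omega_iP]\!]^{(i)}\ge[\![P]\!]$. Hence the value of the redex exceeds $[\![N_i]\!]_{x_i\mapsto[\![P]\!]}(k)$, and Lemma 2(a) applies.

Consider $(\mu\_.P)\varepsilon\rhd\mu\_.P$, and put $m=[\![P]\!](*)$. The contractum has value $m+\|k\|+1$. If ε is an argument or a projection, the redex has value $m+\|\varepsilon\cdot k\|+1$. If ε is a case eliminator, it has value at least $(m+2)(\|k\|+3)$. Both are larger.

Consider a permutative redex $P\delta\varepsilon$, with $\delta=[x_1.N_1,x_2.N_2]$. Put
$$m=[\![P]\!](*)+1,\qquad g_i=[\![N_i]\!]_{x_i\mapsto[\![P]\!]^{(i)}},\qquad f=[\![P\delta]\!].$$
Then $f(k)=m(g_1(k)+g_2(k)+\|k\|+3)$, so $g_i\le f$.

If ε is an argument or a projection, the step decreases the value by $m(\|\varepsilon\cdot k\|-\|k\|)>0$. If ε is a case eliminator, put $H=H_\varepsilon(f,k)\ge\|k\|+3$. The contractum has value
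$$m\Big(\sum_{i=1}^2(g_i(*)+1)H_\varepsilon(g_i,k)+\|k\|+3\Big)\le m\big(g_1(*)+g_2(*)+3\big)H=f(*)H.$$
The redex has the larger value $(f(*)+1)H$.

As for contexts, strict decrease passes directly through $\omega_i$. In the clause for $P\delta$, both factors are positive. A step in $P$ strictly decreases the first factor and does not increase the second. A step in δ strictly decreases the second factor. The other contexts are treated as before. ∎

Thus (2) holds for the new interpretation. In the translation of Section 3, replace the two disjunction clauses, for a path $t$, by
$$(\omega_iP){:}t=(P{:}p_it)+*@t,$$
$$P[x_1.N_1,x_2.N_2]{:}t=\Big(\lambda v.\,(v@*+1)\cdot(e_1+e_2+*@t+1+1+1)\Big)@\overline P,$$
where
$$e_1=(\lambda x_1.(N_1{:}t))@(\lambda k.v@(k,*)),\qquad e_2=(\lambda x_2.(N_2{:}t))@(\lambda k.v@(*,k)).$$

Since $f@u\ge f(u)$, the translation still bounds the interpretation from above. The restriction on flat pairs still holds. The case clause adds 14 leaves, so $s(M{:}*)\le14|M|$.

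The new redexes have level at most $\operatorname{ord}(A_1\vee A_2)+1$, where $x_i:A_i$. This is at most $d$, by the condition on bound variables. The redexes from (4) have level at most $d$, by the condition on subterms.

With $S=2_d(14|M|)$, Lemma 4 gives
$$L(M)\le(S+1)^S\le2^{S^2}\le2_{d+1}(28|M|).$$

### The lower bound in Theorem C

Let $U=\bot\vee\bot$, and take free variables $w:U$ and $z:\bot$. Define *trees* of type $U$ as follows. The term $\omega_1z$ is a leaf. If $F_1,F_2$ are trees, then $w[y_1.F_1,y_2.F_2]$ is a tree, with $y_1,y_2$ unused.

If trees $F$ and $G$ have $j$ and $j'$ leaves, then $F[y_1.G,y_2.G]$ reduces to a tree with $jj'$ leaves. This follows by induction on $F$, using the permutative rule at a node and the logical rule at a leaf. Consequently
$$T_1=\lambda x.\,x[y_1.x,y_2.x]$$
squares the number of leaves of a tree.

Let $T_0$ be the tree with two leaves. For $i\ge2$, let $T_i=\lambda fu.f(fu)$ have type $\kappa_i$, with $U$ in place of ι. The term
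$$R_m=T_d^m(T_{d-1})\,T_{d-2}\cdots T_0$$
has degree at most $d$ and size $O(m+d)$.

By (5) and confluence of β-reduction, treating $T_1$ and $T_0$ as variables, $R_m$ reduces to $T_1^{\,j}(T_0)$ with $j=2_{d-1}(m)$. It therefore reduces to a tree with $2^{2^j}=2_{d+1}(m)$ leaves. Applying the eliminator $[y_1.z,y_2.z]$ to this tree permits at least one reduction step for each leaf. Hence
$$L(R_m[y_1.z,y_2.z])\ge2_{d+1}(m).$$
This completes the proof of Theorem C. ∎

### Proof of Corollary D

The level of an implication-free formula is twice its disjunction depth, so Theorem A gives the classical upper bound. For the lower bound, apply the construction of Section 4 to an implication-free formula of depth $d$. Its subterms have only the permitted types.

An intuitionistic term with implication-free types has degree at most 1, so Theorem C gives the last assertion. ∎

## References

1. P. Battyányi and K. Nour, An estimation for the lengths of reduction sequences of the λμρθ-calculus, *Logical Methods in Computer Science* 14(2:17), 2018.
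2. A. Beckmann, Exact bounds for lengths of reductions in typed λ-calculus, *Journal of Symbolic Logic* 66 (2001), 1277–1285.
3. R. David and K. Nour, A short proof of the strong normalization of classical natural deduction with disjunction, *Journal of Symbolic Logic* 68 (2003); arXiv:0905.0760.
4. R. David and K. Nour, Strong normalization results by translation, *Annals of Pure and Applied Logic* 161 (2010); arXiv:0905.2892.
5. Ph. de Groote, Strong normalization of classical natural deduction with disjunction, *TLCA 2001*, LNCS 2044.
6. R. O. Gandy, Proofs of strong normalization, in *To H. B. Curry: Essays on Combinatory Logic, Lambda Calculus and Formalism*, Academic Press, 1980, 457–477.
7. S. Ikeda and K. Nakazawa, Strong normalization proofs by CPS-translations, *Information Processing Letters* 99 (2006).
8. R. Matthes, Non-strictly positive fixed points for classical natural deduction, *Annals of Pure and Applied Logic* 133 (2005).
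9. K. Nakazawa and M. Tatsuta, Strong normalization of classical natural deduction with disjunctions, *Annals of Pure and Applied Logic* 153 (2008).
10. G. D. Plotkin, Call-by-name, call-by-value and the λ-calculus, *Theoretical Computer Science* 1 (1975).
11. J. van de Pol and H. Schwichtenberg, Strict functionals for termination proofs, *TLCA 1995*, LNCS 902, 350–364.
12. H. Schwichtenberg, Complexity of normalization in the pure typed lambda-calculus, in *The L. E. J. Brouwer Centenary Symposium*, North-Holland, 1982.
13. H. Schwichtenberg, An upper bound for reduction sequences in the typed λ-calculus, *Archive for Mathematical Logic* 30 (1991), 405–408.
14. Th. Streicher and B. Reus, Classical logic, continuation semantics and abstract machines, *Journal of Functional Programming* 8 (1998).
15. S. P. Suresh, New proofs of weak normalization for propositional logic, arXiv:2609.14314, 2026.
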